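\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\nr}{\mathrm{nr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal ramification]{Minimal ramification for products and\\ wreath products of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

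\begin{abstract}
We solve the tame minimal ramification problem over $\QQ$ for all hyperoctahedral groups, for the automorphism groups of almost all finite trees, and for all direct products of at least five symmetric groups. We also realise every symmetric group with at most two ramified finite primes. The proofs specialise branched covers along polynomial patterns in the primes.
\end{abstract}

\maketitle

\section{Introduction}

A natural refinement of the inverse Galois problem asks how few primes need to ramify in a Galois extension of $\QQ$ with a given finite group $G\neq 1$. Let $\ram(G)$ be the least number of finite primes that ramify in a tamely ramified $G$-extension of $\QQ$. Let $d(G)$ be the least number of generators of $G^{\mathrm{ab}}$. The inertia groups of a tame extension are cyclic, and they generate $G$ by Minkowski's theorem. Hence
\begin{equation}\label{eq:lower}
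\ram(G)\geq \max\{1,d(G)\}.
\end{equation}
In its tame form, the \emph{minimal ramification problem} asks whether equality holds. Boston and Markin \cite{BM} conjectured the same value for the least number $m(G)$ of ramified places of a $G$-extension, where wild ramification is allowed and the real place is counted. Clearly $m(G)\leq \ram(G)+1$.

Much of the work on this problem concerns solvable groups. Plans \cite{plans} gave upper bounds for several classes of them. Kisilevsky and Sonn \cite{KS} solved the problem for semiabelian $p$-groups, and Kisilevsky, Neftin and Sonn \cite{KNS} did so for nilpotent semiabelian groups. For the symmetric group $S_n$, one finite prime is known to suffice when $n$ is small \cite{JR}, and for all $n$ under Schinzel's hypothesis \cite{plans}. The best unconditional bounds for general $n$ are those of Bary-Soroker and Schlank \cite{BSS}. Using the Green--Tao--Ziegler theorem \cite{GT,GTZ}, they proved that
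\begin{equation}\label{eq:BSS}
m(S_n)\leq 4,\qquad m(S_n^k)\leq k+4.
\end{equation}
We refer to \cite{BEF} for the analogous problem over function fields.

In this article we lower both bounds in \eqref{eq:BSS}, and we attain \eqref{eq:lower} for families of groups with arbitrarily large alternating composition factors. We write $H\wr S_n=H^n\rtimes S_n$. Thus $S_2\wr S_n$ is the hyperoctahedral group, which is the Weyl group of type $B_n$.

\begin{theorem}\label{t:1}
For every $n\geq 2$ we have $\ram(S_2\wr S_n)=2$ and $\ram(S_n)\leq 2$.
\end{theorem}

This is a special case of a result about all groups that can be assembled from symmetric groups by direct and wreath products. Let $\Phi$ be a finite rooted forest in which each vertex $v$ carries an integer label $n_v\geq 2$. We define $G(\emptyset)=1$ and
$$
G(\Phi)=\prod_{v\text{ a root of }\Phi} G(\Phi_v)\wr S_{n_v},
$$
where $\Phi_v$ is the forest formed by the proper descendants of $v$. By a theorem of Jordan \cite{jordan}, these are exactly the automorphism groups of finite trees. Since $(H\wr S_n)^{\mathrm{ab}}=H^{\mathrm{ab}}\times\ZZ/2\ZZ$, the number of vertices of $\Phi$ is $d(G(\Phi))$. The following result will be proved in \S\ref{s:wreath}.

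\begin{theorem}\label{t:tree}
If $\Phi$ has $d\geq 1$ vertices, then $d\leq\ram(G(\Phi))\leq d+1$. If some label is equal to $2$, then $\ram(G(\Phi))=d$.
\end{theorem}

Theorem \ref{t:1} follows on taking $\Phi$ to be a path with two vertices or with one. A label $2$ occurs in the automorphism group of any tree that has a vertex adjacent to exactly two leaves. By Schwenk's theorem on limbs \cite{schwenk}, the proportion of trees of a given order with such a vertex tends to $1$. Theorem \ref{t:tree} therefore solves the problem for the automorphism group of almost every finite tree.

For direct products with enough factors no condition on the degrees is needed. This is shown in \S\ref{s:products} by a different argument.

\begin{theorem}\label{t:prod}
Let $k\geq 5$ and $n_1,\ldots,n_k\geq 2$. Then $\ram(S_{n_1}\times\cdots\times S_{n_k})=k$.
\end{theorem}

We do not prove that $\ram(S_n)=1$. Nor do we control the real place, so our upper bounds for $m(G)$ exceed those for $\ram(G)$ by one. In place of \eqref{eq:BSS} we obtain $m(S_n)\leq 3$ and $m(S_n^k)\leq k+2$, together with $m(S_n^k)\leq k+1$ when $k\geq 5$.

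\medskip

Theorem \ref{t:tree} is deduced from a general specialisation theorem. Let $e_1,\ldots,e_r\in\QQ$ be distinct, with $r\geq 1$, and put $U=\AA^1_\QQ\setminus\{e_1,\ldots,e_r\}$. Let $\pi:Y\to U$ be a connected Galois \'etale cover with group $G\neq 1$. For a field $F\supset \QQ$, the fibre above $t\in U(F)$ defines a homomorphism $\phi_t:\Gal(\overline F/F)\to G$, up to conjugacy. We prove the following result in \S\ref{s:spec}.

\begin{theorem}\label{t:spec}
Suppose that for every prime $p$ there exists $t_p\in U(\QQ_p)$ such that $\phi_{t_p}$ is unramified. Then $\ram(G)\leq r$.
\end{theorem}

The use of additive combinatorics to select a fibre in a pencil with rational degenerate fibres is due to Browning, Matthiesen and Skorobogatov \cite{BMS} and, for prime values, to Harpaz, Skorobogatov and Wittenberg \cite{HSW}. Its application to ramification is due to Bary-Soroker and Schlank \cite{BSS}, as is the local hypothesis above. Their method spends one prime on each of the $r+1$ points $e_1,\ldots,e_r,\infty$. We save the prime belonging to $\infty$ by making the denominator of $t$ a perfect power. For example, the discriminant of $qx^n+zx+1$ is $\pm q^{n-2}q'$, where $q'=n^nq+(1-n)^{n-1}z^n$, and the prime factors of $z$ cost nothing. A relation of this type between two primes and a power was used by Byeon and Lee \cite{BL} to study class numbers of quadratic fields.

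The prime values that we need are supplied by the next result, which is proved in \S\ref{s:AC}. For a finite set $S$ of primes we write $\ZZ_S$ for the ring of $S$-integers.

\begin{theorem}\label{t:primes}
Let $N\geq 2$. Let $S$ be a finite set of primes, containing all $p\leq r$, such that $e_1,\ldots,e_r\in\ZZ_S$. Let $t_p\in U(\QQ_p)$ for $p\in S$. Then there exist $t\in\QQ$ arbitrarily close to every $t_p$, a positive integer $z$, and distinct, arbitrarily large primes $q_1,\ldots,q_r>z$, such that
$$
t-e_i\in \frac{q_i}{z^N}\,\ZZ_S^*,\qquad i=1,\ldots,r.
$$
\end{theorem}

This is a variant of the theorem of Tao and Ziegler \cite{TZ} on polynomial patterns in the primes. We derive it from the quantitative work of Matthiesen, Ter\"av\"ainen and Wang \cite{MTW} and of Leng \cite{leng}.

\section{Polynomial patterns in the primes}\label{s:AC}

For a finitely supported function $f:\ZZ\to\RR$ and $s\geq 2$, put
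$$
\|f\|_{U^s[X]}^{2^s}=\frac{1}{X^{s+1}}\sum_{x\in \ZZ,\ \mathbf h\in\ZZ^s}\ \prod_{\boldsymbol\omega\in\{0,1\}^s}f(x+\boldsymbol\omega\cdot\mathbf h).
$$
If $f$ is supported on an interval of length $\asymp X$, this is comparable to the usual Gowers norm on that interval. Functions on $\ZZ$ are extended by zero to $\QQ$. Note that $f(x)$ and $f(x/c)$ have the same norm for any positive integer $c$.

Let $X$ be a large integer and let $Q=\exp((\log X)^{1/10})$. We define two functions supported on $[1,X]$. Put $\Lambda'(n)=\log n$ if $n$ is a prime in $(\sqrt X,X]$, and $\Lambda'(n)=0$ otherwise. Put
$$
\nu(n)=\prod_{p<Q}(1-1/p)^{-1}\asymp\log Q
$$
if $n\in[1,X]$ has no prime factor less than $Q$, and $\nu(n)=0$ otherwise. For all $s\geq 2$ and $A>0$ we have
\begin{equation}\label{eq:leng}
\|\Lambda'-\nu\|_{U^s[X]}\ll_{s,A}(\log X)^{-A}.
\end{equation}
With the von Mangoldt function $\Lambda$ on $[1,X]$ in place of $\Lambda'$, this is Leng's theorem \cite[Thm.~6]{leng}, the Siegel correction being removed by \cite[Thm.~2.5]{TT} and Siegel's bound. The difference $\Lambda-\Lambda'$ is $O(\log X)$ and is supported on $O(\sqrt X)$ integers, so its norm is negligible.

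We also need the following special case of \cite[Prop.~3.1]{MTW}, which builds on work of Peluse.

\begin{proposition}\label{p:GVN}
Fix $N\geq 1$, distinct positive integers $a_1,\ldots,a_r$, and $C\geq 2$. There exist $s\geq 2$ and $\kappa>0$ with the following property. If $\theta,f_0,\ldots,f_r$ are bounded by $1$ and $f_0,\ldots,f_r$ are supported on $[-CZ^N,CZ^N]$, then
$$
\frac{1}{Z^{N+1}}\sum_{u\in\ZZ}\ \sum_{1\leq z\leq Z}\theta(z)f_0(u)\prod_{i=1}^r f_i(u+a_iz^N)
\ll\Big(Z^{-1}+\min_{1\leq i\leq r}\|f_i\|_{U^s[Z^N]}\Big)^{\kappa}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:primes}]
After translating by an integer we may assume that all the $e_i$ are negative. Choose a positive integer $D\in\ZZ_S^*$ such that $De_i\in\ZZ$ for all $i$ and $Dt_p\in\ZZ_p$ for all $p\in S$. Put
$$
a_i=-De_i,\qquad c_i=\prod_{p\in S}p^{\val_p(Dt_p+a_i)},\qquad M=\prod_{p\in S}p^{m},
$$
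where $m$ is large. Choose $u_0\in\ZZ$ with $u_0\equiv Dt_p\pmod{p^m}$ for all $p\in S$.

Suppose that $u\equiv u_0$ and $z\equiv 1$ modulo $M$. Then $t=u/(Dz^N)$ is as close as we please to every $t_p$, and the numbers
$$
\ell_i=\frac{u+a_iz^N}{c_i}
$$
are integers coprime to $M$. Moreover $t-e_i=c_i\ell_i/(Dz^N)$. Thus we need to make the $\ell_i$ prime.

Let $Z$ be a large integer and put $X=(1+\max_i a_i)Z^N$. For $g\in\{\Lambda',\nu\}$ we set
$$
\Sigma(g)=\sum_{\substack{1\leq z\leq Z\\ z\equiv 1\ (M)}}\ \sum_{\substack{1\leq u\leq Z^N\\ u\equiv u_0\ (M)}}\ \prod_{i=1}^r g(\ell_i).
$$
The difference $\Sigma(\Lambda')-\Sigma(\nu)$ telescopes into $r$ sums. In each of them one factor is $(\Lambda'-\nu)(\ell_i)$, and every factor is $O(\log X)$. We apply Proposition \ref{p:GVN} to each sum. The conditions on $z$ and $u$ go into $\theta$ and $f_0$, and each $f_i$ is a normalised copy of $\Lambda'$, $\nu$ or $\Lambda'-\nu$, dilated by $c_i$. Taking $A$ large in \eqref{eq:leng}, we obtain
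$$
\Sigma(\Lambda')=\Sigma(\nu)+o(Z^{N+1}).
$$

To estimate $\Sigma(\nu)$ we fix $z$ and sieve over $u$. No prime of $S$ divides any $\ell_i$. A prime $p\notin S$ excludes at most $r<p$ residue classes of $u$. Since $\log Q=o(\log Z)$, the fundamental lemma \cite[Thm.~6.9]{FI} shows that
$$
\gg Z^N\prod_{r<p<Q}(1-r/p)\gg Z^N(\log Q)^{-r}
$$
values of $u$ survive, uniformly in $z$. Hence $\Sigma(\nu)\gg Z^{N+1}$, and so $\Sigma(\Lambda')>0$ for large $Z$.

We therefore find $u$ and $z$ for which every $\ell_i$ is a prime exceeding $\sqrt X\geq Z\geq z$. For large $Z$ these primes are distinct, because a common factor of $\ell_i$ and $\ell_j$ divides $(a_i-a_j)z^N$.
\end{proof}

\section{Specialisation}\label{s:spec}

\begin{proof}[Proof of Theorem \ref{t:spec}]
Put $N=|G|$. Let $V$ be the open subset of the affine $s$-line given by $\prod_i(1-e_is^N)\neq 0$. Pull back the $G$-torsor $\pi$ along the morphism $V\setminus\{0\}\to U$ given by $s\mapsto s^{-N}$. The ramification index of $\pi$ at infinity divides $N$. By Abhyankar's lemma the pull-back therefore extends to a $G$-torsor $\pi'$ over $V$.

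Choose a finite set $S$ of primes, containing all $p\leq\max\{r,N\}$, such that $e_i\in\ZZ_S$ for all $i$. We take it so large that $\pi$ and $\pi'$ extend to $G$-torsors over
$$
\mathcal U=\operatorname{Spec}\ZZ_S\Big[T,\prod_i(T-e_i)^{-1}\Big]
\quad\text{and}\quad
\mathcal V=\operatorname{Spec}\ZZ_S\Big[s,\prod_i(1-e_is^N)^{-1}\Big].
$$
For $p\in S$ let $t_p$ be the point given by the hypothesis.

By Hilbert's irreducibility theorem there exists $t^*\in U(\QQ)$ for which $\phi_{t^*}$ is surjective. For each conjugacy class of $G$, Chebotarev's theorem gives a prime $p\notin S$ at which $\phi_{t^*}$ is unramified, with Frobenius element in that class. We add these primes to $S$ and put $t_p=t^*$ for them.

Now apply Theorem \ref{t:primes} to obtain $t$, $z$ and primes $q_1,\ldots,q_r>N$. The isomorphism class of the fibre of $\pi$ is locally constant on $U(\QQ_p)$. We may thus assume that, for every $p\in S$, the restriction of $\phi_t$ to a decomposition group at $p$ is conjugate to $\phi_{t_p}$. Then $\phi_t$ is unramified at the primes of $S$. Its image meets every conjugacy class of $G$, and so it is the whole of $G$.

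Let $p\notin S\cup\{q_1,\ldots,q_r\}$. If $p\nmid z$, then $t\in\mathcal U(\ZZ_p)$, and $\phi_t$ is unramified at $p$. If $p\mid z$, then $\val_p(t)=-N\val_p(z)<0$. As $p\nmid N$, every unit of the maximal unramified extension $\ZZ_p^{\nr}$ is an $N$th power. Hence $t=s^{-N}$ for some $s\in p\ZZ_p^{\nr}$. This $s$ is a point of $\mathcal V(\ZZ_p^{\nr})$, so the fibre of $\pi'$ above it is trivial. Thus the fibre of $\pi$ above $t$ becomes trivial over $\QQ_p^{\nr}$, and again $\phi_t$ is unramified at $p$.

The $G$-extension defined by $\phi_t$ is therefore unramified outside $q_1,\ldots,q_r$. It is tame, since these primes do not divide $|G|$.
\end{proof}

\section{Wreath products}\label{s:wreath}

In this section we prove Theorem \ref{t:tree}. Following Odoni \cite{odoni}, we obtain wreath products by composing polynomials. Our task is to do this with very few branch points, while meeting the local hypothesis of Theorem \ref{t:spec}.

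Let $\Phi$ have $d$ vertices. We write $u\leq v$ if $u$ lies on the path from a root to $v$, and we write $v^-$ for the parent of $v$. If some label equals $2$, we choose one vertex with that label and denote it by $*$. All other vertices are called \emph{ordinary}. Put $f_*(x)=x^2$, and for ordinary $v$ put
$$
f_v(x)=\alpha_vx^{n_v}+\beta_vx^{n_v-1},
$$
where $\alpha_v,\beta_v$ are non-zero integers to be chosen. Define $F_v=F_{v^-}\circ f_v$, with the convention that $F_{v^-}(x)=x$ if $v$ is a root.

For ordinary $v$, the derivative of $f_v$ has a single non-zero root
$$
\gamma_v=-\frac{(n_v-1)\beta_v}{n_v\alpha_v},
$$
and this root is simple. Put $e_v=F_v(\gamma_v)$. All our polynomials fix $0$. By the chain rule, the critical values of $F_v$ therefore lie among $0$ and the $e_u$ for ordinary $u\leq v$.

Let $\Omega_v$ be the set of roots of $F_v(x)-T$ in an algebraic closure of $\CC(T)$. Then $f_v$ induces an $n_v$-to-one map $\Omega_v\to\Omega_{v^-}$. The group of all families of permutations of the sets $\Omega_v$ that commute with these maps is $G(\Phi)$. Thus the Galois group of $\prod_v(F_v(x)-T)$ over $\QQ(T)$ is a subgroup of $G(\Phi)$.

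\begin{lemma}\label{l:basic}
Let $f(x)=\alpha x^n+\beta x^{n-1}$, with $n\geq 2$ and $\alpha\beta\neq 0$. Over $\CC(T)$, the Galois group of $f(x)-T$ is $S_n$, and that of $f(x^2)-T$ is $S_2\wr S_n$.
\end{lemma}

\begin{proof}
For $f(x)-T$, the inertia generators at $\infty$, at $0$ and at the non-zero critical value are an $n$-cycle, an $(n-1)$-cycle and a transposition. A $2$-transitive group that contains a transposition is $S_n$.

For $f(x^2)-T$, the inertia generators at $\infty$ and $0$ are cycles of lengths $2n$ and $2n-2$. The $n$th power of the first changes all $n$ signs. The $(n-1)$st power of the second changes exactly $n-1$ signs. Their product changes a single sign, and the group surjects onto $S_n$, so it is $S_2\wr S_n$.
\end{proof}

\begin{proposition}\label{p:mono}
If the $e_v$ are distinct and non-zero, then the Galois group $H$ of $\prod_v(F_v(x)-T)$ over $\CC(T)$ is $G(\Phi)$.
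\end{proposition}

\begin{proof}
We argue by induction on $d$. The cases $\Phi=\emptyset$ and $\Phi=\{*\}$ are clear.

Suppose first that $\Phi$ has an ordinary leaf $v$. Put $n=n_v$ and $\Omega=\Omega_{v^-}$. By induction $H$ surjects onto $G(\Phi\setminus\{v\})$. The kernel of the map $G(\Phi)\to G(\Phi\setminus\{v\})$ is $S_n^\Omega$, where the factor indexed by $y\in\Omega$ permutes the roots of $f_v(x)-y$.

The number $e_v$ is not a critical value of any $F_u$ with $u\neq v$. In particular the roots of $F_{v^-}-e_v$ are distinct. They are non-zero, and exactly one of them equals $f_v(\gamma_v)$. Hence $F_v-e_v$ has one double root and no other repeated root. So the inertia generator at $e_v$ is a transposition in a single factor of $S_n^\Omega$, say the one indexed by $y$. By Lemma \ref{l:basic}, applied over $\CC(y)$, the stabiliser of $y$ in $H$ acts as $S_n$ on the roots of $f_v(x)-y$. Conjugating the transposition, we see that $H$ contains this factor. Since $H$ is transitive on $\Omega$, it contains $S_n^\Omega$, and so $H=G(\Phi)$.

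If there is no ordinary leaf, then $\Phi$ is a path ending at $*$. Let $v$ be the parent of $*$, and put $n=n_v$, $\Omega=\Omega_{v^-}$ and $\Psi=\Phi\setminus\{v,*\}$. The kernel of $G(\Phi)\to G(\Psi)$ is $W^\Omega$, where $W=S_2\wr S_n$. The factor indexed by $y$ permutes the roots $\pm x_1,\ldots,\pm x_n$ of $f_v(x^2)-y$.

The inertia generator at $e_v$ again lies in a single factor, where it has the form $(x_1,x_2)(-x_1,-x_2)$. The conjugates of this element in $W$ generate the subgroup $W^+$ of index $2$ that fixes $x_1\cdots x_n$. Using the second part of Lemma \ref{l:basic}, we deduce as before that $H\supset (W^+)^\Omega$.

Now $(x_1\cdots x_n)^2=\pm y/\alpha_v$. Hence the fixed field of $(W^+)^\Omega$ contains $\sqrt y$ for every $y\in\Omega$, and so it contains the splitting field of $F_{v^-}(x^2)-T$. This is the field attached to the path obtained from $\Phi$ by deleting $v$ and moving $*$ into its place. By induction it has degree $2^{|\Omega|}|G(\Psi)|$. Therefore $|H|\geq |W|^{|\Omega|}|G(\Psi)|=|G(\Phi)|$.
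\end{proof}

\begin{proposition}\label{p:local}
The integers $\alpha_v,\beta_v$ can be chosen so that the following hold.
\begin{enumerate}
\item The $e_v$ are distinct and non-zero.
\item For every prime $p$ there exists $t_p\in\QQ_p^*$, different from every $e_v$, such that all the polynomials $F_v(x)-t_p$ split over $\QQ_p^{\nr}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the coefficients one vertex at a time, treating parents before their children.

We begin with the conditions at $p=2$, where we take $t_2=1$. Put $K=\QQ_2^{\nr}$. Let $m_v$ be whichever of $n_v$ and $n_v-1$ is odd. Put $M=\prod_v m_v$ and $M_v=M/\prod_{u\leq v}m_u$, with $M_{v^-}=M$ if $v$ is a root. We arrange that every root $x$ of $F_v-1$ has the following properties:
\begin{equation}\label{eq:2adic}
x\in K^*,\qquad \val_2(x)\in M_v\ZZ,\qquad x\in K^{*2}\ \text{ unless }\ *\leq v.
\end{equation}
We may assume this for the roots $y$ of $F_{v^-}-1$; when $v$ is a root of $\Phi$ we simply have $y=1$.

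If $v=*$, then each $y$ is a square in $K$. Since $M_v=M_{v^-}$ is odd, the roots $x=\pm\sqrt y$ satisfy \eqref{eq:2adic}.

Let $v$ be ordinary. Then $m_v$ is odd and divides $\val_2(y)$. So the equation $\eta^{m_v}=y$ has $m_v$ distinct solutions $\eta\in K$. Their valuations lie in $M_v\ZZ$, and they are squares if $y$ is. Any element of $K$ close enough to such an $\eta$ therefore satisfies \eqref{eq:2adic}. There are two cases.
\begin{itemize}
\item[(a)] If $n_v$ is odd, take $\alpha_v=1$ and take $\beta_v$ close to $0$ in $\ZZ_2$. By Hensel's lemma, the roots of $f_v-y$ lie in $K$ and are close to the $\eta$.
\item[(b)] If $n_v$ is even, take $\alpha_v=-2^j$, where $j$ is a large multiple of $2M$, and take $\beta_v$ close to $1$ in $\ZZ_2$. By Hensel's lemma, $n_v-1$ roots of $f_v-y$ lie in $K$ and are close to the $\eta$. The sum of all the roots is $2^{-j}\beta_v$. So the last root $x$ lies in $K$, and $2^jx$ is close to $1$. Thus $x$ is a square of valuation $-j$.
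\end{itemize}
This fixes $\alpha_v$, and gives \eqref{eq:2adic} for all $\beta_v$ in a non-empty open subset of $\ZZ_2$.

At odd primes $p$ we require that $p\nmid\beta_v$ if $p\mid n_v$. We also require that $p\mid\beta_v$ if $p\nmid n_v$ and $p\leq d+1$. Infinitely many integers $\beta_v$ satisfy all these congruence conditions. As $e_v=F_{v^-}(\beta_v\gamma_v^{n_v-1}/n_v)$ is a non-constant polynomial in $\beta_v$, we can also make it different from $0$, from $1$ and from the $e_u$ already chosen. This gives (1), and it gives (2) for $p=2$.

Now let $p$ be any odd prime. The leading coefficients of all the $f_v$ are $p$-adic units. For ordinary $v$, the derivative
$$
f_v'(x)=x^{n_v-2}\big(n_v\alpha_vx+(n_v-1)\beta_v\big)
$$
is non-zero modulo $p$. It has at most one non-zero root in $\overline\FF_p$, and none if $p\mid n_v\beta_v$. The only root of $f_*'$ is $0$. By the chain rule, the reductions of the $F_v$ have at most $d$ non-zero critical values altogether, and none if $p\leq d+1$. In either case there exists $t_p\in\ZZ_p^*$ whose residue is not a critical value. Then every $F_v-t_p$ is separable modulo $p$, which gives (2).
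\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tree}]
Choose the coefficients as in Proposition \ref{p:local}. By Proposition \ref{p:mono}, the splitting field of $\prod_v(F_v(x)-T)$ over $\QQ(T)$ has group $G(\Phi)$. It defines an \'etale cover of the complement in $\AA^1_\QQ$ of the points $0$ and $e_v$. The number of these points is $d$ if some label equals $2$, and $d+1$ otherwise. Part (2) of Proposition \ref{p:local} verifies the hypothesis of Theorem \ref{t:spec}, which gives the upper bounds. The lower bound is \eqref{eq:lower}.
\end{proof}

\section{Products of symmetric groups}\label{s:products}

To prove Theorem \ref{t:prod} we realise each factor with two ramified primes, and we arrange the factors in a cycle so that neighbours share a prime. Indices in this section are taken modulo $k$. We first study the system
\begin{equation}\label{eq:cycle}
a_jq_j+b_jq_{j+1}=w_j^2,\qquad j=1,\ldots,k,
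\end{equation}
where $a_j,b_j$ are non-zero integers and $\Delta=\prod_ja_j-(-1)^k\prod_jb_j\neq 0$. Here $\Delta$ is the determinant of the linear forms on the left. Each cofactor is, up to sign, a product of some of the $a_j$ and $b_j$. Hence \eqref{eq:cycle} expresses each $q_j$ as a diagonal quadratic form $q_j(\w)$ of rank $k$, with coefficients in $\Delta^{-1}\ZZ$.

\begin{proposition}\label{p:cycle}
Let $k\geq 5$. Suppose that \eqref{eq:cycle} has a solution in positive real numbers, and that for every $p$ it has a solution with all $q_j\in\ZZ_p^*$ and $w_j\in\ZZ_p$. Then, for large $X$, there are $\gg X^{k/2}(\log X)^{-k}$ vectors $\w\in\ZZ_{>0}^k$ for which every $q_j(\w)$ is a prime in $(\sqrt X,X]$.
\end{proposition}

\begin{proof}
Let $T_j$ be the $X\times X$ matrix whose $(x,y)$ entry is $1$ if $a_jx+b_jy$ is a positive square, and $0$ otherwise. For a function $g$ supported on $[1,X]$, let $D_g$ be the diagonal matrix with entries $g(1),\ldots,g(X)$. Then
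$$
\Sigma(g_1,\ldots,g_k):=\sum_{\w\in\ZZ_{>0}^k}\prod_{j=1}^kg_j(q_j(\w))=\tr(D_{g_1}T_1\cdots D_{g_k}T_k).
$$
It suffices to prove that $\Sigma(\Lambda',\ldots,\Lambda')\gg X^{k/2}$.

We first prove this with $\nu$ in place of $\Lambda'$. By real solubility and homogeneity, there is a box $\mathcal B\subset\RR_{>0}^k$ of positive volume on which $0<q_j(\w)<1$ for all $j$. Let $p_1$ be large in terms of $k$ and the coefficients. By $p$-adic solubility there is a residue class $\w_0$ modulo an integer $M$, whose prime factors are the $p\leq p_1$, on which all the $q_j(\w)$ are integers coprime to $M$.

We sieve the vectors $\w\in\sqrt X\,\mathcal B$ in this class. For $p>p_1$ each form $q_j$ has rank $k$ modulo $p$. So the proportion of $\w\in\FF_p^k$ with $\prod_jq_j(\w)=0$ is at most $k/p+O(p^{-2})$. The remainder term for a square-free modulus $e$ is $O(e^kX^{(k-1)/2})$. The fundamental lemma therefore leaves $\gg X^{k/2}(\log Q)^{-k}$ vectors, whence $\Sigma(\nu,\ldots,\nu)\gg X^{k/2}$.

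Put $f=\Lambda'-\nu$. By telescoping and cyclic symmetry, it remains to show that
\begin{equation}\label{eq:goal}
\tr(D_fT_1D_{g_2}T_2\cdots D_{g_k}T_k)=o(X^{k/2})
\end{equation}
whenever $g_2,\ldots,g_k\in\{\Lambda',\nu\}$. We write $\|\cdot\|_1$, $\|\cdot\|_4$ and $\|\cdot\|_\infty$ for the Schatten norms, the last being the operator norm. Each diagonal matrix in \eqref{eq:goal} has operator norm $O(\log X)$.

Put $C=\max_j(|a_j|+|b_j|)$ and $L=3CX$. Let $\theta$ be the indicator function, on $\ZZ/L\ZZ$, of the positive squares not exceeding $CX$, and put $\hat\theta(\xi)=\sum_x\theta(x)e^{-2\pi i\xi x/L}$. The $(x,y)$ entry of $T_j$ is $\theta(a_jx+b_jy)$. The maps $x\mapsto a_jx$ and $y\mapsto -b_jy$ are injective from $[1,X]$ to $\ZZ/L\ZZ$. Hence $T_j$ is a submatrix of the circulant matrix with eigenvalues $\hat\theta(\xi)$. We have $\hat\theta(\xi)\ll\sqrt X$, and counting solutions of $w_1^2+w_2^2=w_3^2+w_4^2$ gives
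$$
\sum_\xi|\hat\theta(\xi)|^4\ll X^2\log X .
$$

Let $\delta=(\log X)^{-k-2}$ and $R=\{\xi:|\hat\theta(\xi)|>\delta\sqrt X\}$, so that $|R|\ll\delta^{-4}\log X$. Write $T_j=T_j^\sharp+T_j^\flat$, where $T_j^\sharp$ is the contribution of the frequencies in $R$ to the Fourier expansion of $\theta$. Schatten norms do not increase on passing to submatrices. Thus
$$
\|T_j\|_\infty,\ \|T_j^\sharp\|_\infty\ll\sqrt X,\qquad
\|T_j\|_4,\ \|T_j^\sharp\|_4\ll\sqrt X(\log X)^{1/4},\qquad
\|T_j^\flat\|_\infty\leq\delta\sqrt X.
$$

In \eqref{eq:goal} we replace $T_1$ by $T_1^\sharp$, and then $T_k$ by $T_k^\sharp$. Each error term contains one matrix $T_j^\flat$ and $k-1\geq 4$ matrices of the form $T_i$ or $T_i^\sharp$. We apply H\"older's inequality, with $\|\cdot\|_4$ for four of the latter and $\|\cdot\|_\infty$ for every other factor. The total error is $O(\delta X^{k/2}(\log X)^{k+1})=o(X^{k/2})$.

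Finally, $T_k^\sharp D_fT_1^\sharp$ is a sum of $|R|^2$ terms indexed by $\xi,\xi'\in R$. Each term is a matrix of rank one with entries of modulus $1$, multiplied by
$$
\frac{\hat\theta(\xi)\hat\theta(\xi')}{L^2}\sum_{y}f(y)e^{2\pi i(b_k\xi+a_1\xi')y/L}.
$$
The sum over $y$ is $O(X\|f\|_{U^2[X]})$. So \eqref{eq:leng} gives $\|T_k^\sharp D_fT_1^\sharp\|_1\ll|R|^2X(\log X)^{-A}$. The product of the remaining factors has operator norm $O(X^{(k-2)/2}(\log X)^{k-1})$. Taking $A$ large, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prod}]
Let $P$ be the product of the odd primes up to $\max\{11,n_1,\ldots,n_k\}$. Fix $j$ and write $n=n_j$. Let $P_j$ be the product of the prime factors of $P$ that do not divide $n(n-1)$. Put $(y,z)=(4^m,P_j^2)$ if $n$ is even, where $m$ is large, and $(y,z)=(P_j^2,1)$ if $n$ is odd. Set
$$
\lambda=n^ny^{n-1},\qquad \mu=(1-n)^{n-1}z^n .
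$$
The trinomial
$$
h_j(x)=q'x^n+q(zx+y)
$$
has discriminant $\pm q'^{\,n-2}q^{n-1}(\lambda q'+\mu q)$. We take
$$
(q,q',a_j,b_j)=
\begin{cases}
(q_j,\,q_{j+1},\,\mu,\,\lambda), & \text{if $n$ is even,}\\
(q_{j+1},\,q_j,\,\lambda,\,\mu), & \text{if $n$ is odd.}
\end{cases}
$$
Then $\lambda q'+\mu q=a_jq_j+b_jq_{j+1}$. If \eqref{eq:cycle} holds, the discriminant of $h_j$ is $\pm q_j$ times a square.

The integers $a_j$ and $b_j$ are coprime, and the prime factors of $a_jb_j$ are those of $2P$. Also $a_j$ is odd and $4\mid b_j$, so that $\Delta$ is odd. We next verify the local hypotheses of Proposition \ref{p:cycle}.

Over $\RR$ we take all $q_j=1$, since $\lambda+\mu>0$ for large $m$.

For $p\mid P$ we again take all $q_j=1$. Modulo $p$, the number $\lambda+\mu$ is congruent to $z^n$ if $p\mid n$, and to $y^{n-1}$ if $p\mid n-1$. If $p\mid P_j$, it is congruent to $\lambda$ for even $n$ and to $\mu$ for odd $n$. Since $y$ and $z$ are squares, it is a non-zero square modulo $p$ in every case.

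For $p=2$ we choose $q_j$ with $a_jq_j\equiv 1-b_j\pmod 8$. Then every $q_j$ is odd, and $a_jq_j+b_jq_{j+1}\equiv 1\pmod 8$.

For $p\nmid 2P$ we have $p\geq 13$. It suffices to find $q_j\in\FF_p^*$ such that every $a_jq_j+b_jq_{j+1}$ is a non-zero square. Put $q_k=1$, and choose $q_{k-1},\ldots,q_2$ in turn so that this holds for $j=k-1,\ldots,2$. There are at least $(p-3)/2$ choices at each step. We may thus assume that $a_1q_1+b_1q_2$ and $a_k+b_kq_1$ have distinct zeros as polynomials in $q_1$. The usual character sum shows that both are non-zero squares for at least $(p-5)/4\geq 2$ values of $q_1$. One of these values is non-zero.

Hence Proposition \ref{p:cycle} applies. We now discard the vectors $\w$ for which some Galois group is too small. Put $t=q'(\w)/q(\w)$. By Lemma \ref{l:basic}, applied in the variable $1/x$, the polynomial $tx^n+zx+y$ has group $S_n$ over $\QQ(t)$. The extension $\QQ(\w)/\QQ(t)$ is regular, being the function field of the quadric $q'(\w)-tq(\w)=0$ of rank $k\geq 3$. So $h_j$ has group $S_{n_j}$ over $\QQ(\w)$. It follows that the $\w$ for which some $h_j$ has a smaller group, or for which two of the $q_j(\w)$ coincide, form a thin set. Such a set has $O(X^{k/2-1/4}\log X)$ integer points with $|\w|\ll\sqrt X$, by \cite[Thm.~3.4.4]{serre}.

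We can therefore solve \eqref{eq:cycle} in distinct primes $q_j>P$ in such a way that the splitting field $L_j$ of $h_j$ has group $S_{n_j}$ for every $j$. We claim that $L_j$ is unramified at every prime $p\neq q,q'$. The argument is standard for trinomials (cf.\ \cite{yamamoto}). If $p\nmid w_j$, then $p$ divides neither the discriminant nor the leading coefficient of $h_j$. If $p\mid w_j$, then $p\nmid\lambda\mu$, since $\lambda$ and $\mu$ are coprime. Hence $p\nmid 2n(n-1)yz$. The only possible repeated root of $h_j$ modulo $p$ is then $-ny/((n-1)z)$, and $h_j''$ does not vanish there. By Hensel's lemma, $h_j$ factors over $\ZZ_p$ as a quadratic polynomial times a polynomial with separable reduction, the two reductions being coprime. The discriminant of the quadratic factor has valuation $2\val_p(w_j)$. As $p$ is odd, both factors split over $\QQ_p^{\nr}$. This proves the claim.

The quadratic subfield of $L_j$ is $\QQ(\sqrt{\pm q_j})$, and these $k$ fields are linearly disjoint. Every non-trivial Galois subextension of $L_j$ contains its quadratic subfield. By induction on $j$, it follows that $L_j\cap L_1\cdots L_{j-1}=\QQ$ and that $L_1\cdots L_j$ has group $S_{n_1}\times\cdots\times S_{n_j}$. The field $L_1\cdots L_k$ is unramified outside $q_1,\ldots,q_k$, and it is tame because these primes do not divide its degree. Together with \eqref{eq:lower}, this proves the theorem.
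\end{proof}

\end{document}
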